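# De-biased convex regularized estimators in every direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** For least squares with a convex penalty, Bellec and Zhang proved that the de-biased estimate of $\langle a_0,\beta\rangle$ is asymptotically normal for most directions $a_0$. They left open the remaining directions, in which the variance acquires an extra term. We answer this question in three parts. Normality holds in every direction for the Lasso, the elastic net and all piecewise quadratic penalties with $e^{o(n\log n)}$ pieces. It fails for a convex penalty with $e^{O(n\log n)}$ pieces. For an arbitrary convex penalty, it is restored in every direction by averaging over small Gaussian perturbations of the response.

The positive results also weaken the model assumptions. Strong convexity and the bound on $p/n$ are replaced by the observable condition that the degrees of freedom stay below $(1-\kappa)n$. Only the score vector of the direction of interest has to be Gaussian. The proofs rest on a central limit theorem for Gaussian divergences of vector fields whose Jacobian is noise stable.

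## 1 Introduction

We observe $y\in\mathbb R^n$ and $X\in\mathbb R^{n\times p}$ related by

$$y=X\beta+\varepsilon, \tag{1.1}$$

and seek a confidence interval for $\theta=\langle a_0,\beta\rangle$. The starting point is a penalized estimate with convex penalty $g$,

$$\hat\beta\in\arg\min_{b\in\mathbb R^p}\big\{\|y-Xb\|^2/(2n)+g(b)\big\}. \tag{1.2}$$

For fixed $X$, the residual $r=y-X\hat\beta$ is a 1-Lipschitz function of $y$. Its Jacobian $V$ exists almost everywhere and is symmetric with $0\preceq V\preceq I_n$ [BZ, Proposition 5.3]. We write $\nu=\operatorname{tr}V=n-\widehat{\mathrm{df}}$, where $\widehat{\mathrm{df}}$ denotes the degrees of freedom.

If the rows of $X$ are iid $N(0,\Sigma)$ and $\|\Sigma^{-1/2}a_0\|=1$, the score vector is $z_0=X\Sigma^{-1}a_0$. The de-biased estimate, variance estimate and pivot of Bellec and Zhang [BZ] are

$$\hat\theta=\langle a_0,\hat\beta\rangle+\frac{\langle z_0,r\rangle}{\nu},\qquad
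\hat v=\|r\|^2+\frac{\langle z_0,r\rangle^2}{\nu^2}\|V\|_F^2,\qquad
Z_n=\frac{\nu(\hat\theta-\theta)}{\hat v^{1/2}}. \tag{1.3}$$

### 1.1 Normality in most directions

De-biasing originates in sparse regression [ZZ, GBRD, JM1]. When the sparsity is comparable to $n$, the correction must be divided by $\nu$ rather than by $n$ [JM2, BZ2]. For correlated designs and general penalties in this regime, the reference result is [BZ]. It is proved in the following setting.

> **(G)** The rows of $X$ are iid $N(0,\Sigma)$, the noise is $N(0,\sigma^2I_n)$ and independent of $X$, and $p/n\le\gamma$. Either $\gamma<1$, or $g$ is $\mu$-strongly convex for the norm $\|\Sigma^{1/2}\cdot\|$. Here $\gamma,\mu>0$ are constants.

Under (G), $Z_n\to^dN(0,1)$ whenever

$$\langle a_0,\hat\beta-\beta\rangle=o_{\mathbb P}(\|r\|/\sqrt n), \tag{1.4}$$

and (1.4) holds for most directions [BZ, Theorems 3.6, 3.7 and 3.9]. If (1.4) fails, the second term of $\hat v$ is no longer negligible. Bellec and Zhang call this a *variance spike*. They exhibit it in simulations for one coordinate of the Lasso, and leave open whether the limit law is then normal [BZ, Section 3.7]. These are the directions in which the error of the initial estimate is largest.

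The later results known to us do not cover these directions. Those in [BSZ, Liu] hold for most coordinates, and those in [CMW, HS] hold on average over coordinates. Louart [Lou] treats every linear functional, but only for a quadratic penalty and with centering at the mean of the estimate.

Celentano, Montanari and Wei [CMW] also give exact leave-one-out tests for a single coefficient, in the spirit of conditional randomization [CFJL]. Valid inference in a fixed direction is therefore possible by other means, but those tests do not determine the law of $\hat\theta$.

### 1.2 The role of noise stability

The numerator of $Z_n$ is essentially $z_0^\top f(z_0)-\operatorname{div}f(z_0)$, where $f$ is the residual viewed as a function of $z_0$. This representation is due to [BZ], where $f$ is then approximated by its mean. Under a variance spike, the Jacobian of $f$ is too large for that approximation.

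We show that it suffices for the Jacobian to be stable under small random perturbations of $z_0$. Stability follows from an entropy bound when the penalty has few pieces, and it can always be enforced by averaging. Without it, the fluctuations of $\widehat{\mathrm{df}}$ can destroy normality.

### 1.3 Organization

Section 2 contains the normal approximation and the entropy bound. Section 3 states the results on de-biasing, and Section 4 applies them to specific penalties. Section 5 proves the results of Section 3.

### 1.4 Notation

We write $\|\cdot\|$, $\|\cdot\|_{op}$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. For a random vector or matrix, $\|\cdot\|_{L^2}$ is the root mean square of its Euclidean or Frobenius norm. The standard normal distribution function is $\Phi$.

All objects may depend on $n$, and limits are taken as $n\to\infty$. Constants $C$ depend only on the constant $\kappa$ of Assumption 3.1. A pivot with zero denominator is set to zero.

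## 2 Normal approximation for the Gaussian divergence

Let $z,\zeta$ be independent $N(0,I_n)$ vectors. For a weakly differentiable $f:\mathbb R^n\to\mathbb R^n$ with Jacobian $J_f$, set

$$\mathcal Df=z^\top f-\operatorname{tr}J_f,\qquad W(f)=\|f\|^2+\operatorname{tr}(J_f^2),\qquad \|f\|_{1,2}^2=\|f\|_{L^2}^2+\|J_f\|_{L^2}^2 .$$

If $\|f\|_{1,2}<\infty$, Stein's first and second order formulas [Ste, BZ1] give

$$\mathbb E\,\mathcal Df=0,\qquad \mathbb E(\mathcal Df)^2=\mathbb E\,W(f)\le\|f\|_{1,2}^2. \tag{2.1}$$

Let $P_sf(z)=\mathbb E_\zeta f(e^{-s}z+\sqrt{1-e^{-2s}}\,\zeta)$ be the Ornstein–Uhlenbeck semigroup. If $f=\sum_kf_k$ is the Hermite expansion, then

$$P_sf=\sum_ke^{-sk}f_k,\qquad \|J_f\|_{L^2}^2=\sum_kk\|f_k\|_{L^2}^2,\qquad J_{P_sf}=e^{-s}P_sJ_f.$$

We also use Bessel's inequality in the form $\|\mathbb E[Y\zeta^\top]\|_F^2\le\mathbb E\|Y\|^2$.

### 2.1 A central limit theorem

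**Theorem 2.1.** *Let $\|f\|_{1,2}^2=O(n)$. Suppose that there are $s\to0$ and $L$ with $L^2=o(ns)$ such that*

(a) *some $L$-Lipschitz map $f_*$ satisfies $\|f-f_*\|_{L^2}\le L$;*

(b) *$\|J_f-P_sJ_f\|_{L^2}^2=o(n)$.*

*Then $W(f)=v_n+o_{\mathbb P}(n)$ for some nonrandom $v_n=O(n)$. If $\liminf v_n/n>0$, then $\mathcal Df/\sqrt{v_n}\to^dN(0,1)$.*

The proof applies the Stein kernel method of [Cha, NP] to a smoothed field. Only one derivative of $f$ is needed.

*Proof.* Let $\phi=P_sf_*$. By the Gaussian Poincaré inequality and (b),
$$\|f-P_sf\|_{1,2}^2\le2\|J_f-e^{-s}P_sJ_f\|_{L^2}^2=o(n).$$
By (a), $\|P_s(f-f_*)\|_{1,2}^2\le L^2\sup_k(1+k)e^{-2sk}=O(L^2/s)=o(n)$. Hence $\|f-\phi\|_{1,2}=o(\sqrt n)$. It follows that $\mathbb E(\mathcal Df-\mathcal D\phi)^2=o(n)$ and $\mathbb E|W(f)-W(\phi)|=o(n)$, so we may replace $f$ by $\phi$.

The field $\phi$ is smooth, and $J=J_\phi$ satisfies $\|J\|_{op}\le L$. For a fixed vector $v$, symmetry of second derivatives shows that the directional derivative $\partial_vJ$ is the Jacobian of $z\mapsto J(z)v$. Gaussian integration by parts gives
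$$\partial_vJ=\frac{e^{-2s}}{\sqrt{1-e^{-2s}}}\,\mathbb E_\zeta\big[J_{f_*}(e^{-s}z+\sqrt{1-e^{-2s}}\,\zeta)\,v\,\zeta^\top\big].$$
By Bessel's inequality,
$$\|\partial_vJ\|_F\le Ls^{-1/2}\|v\|. \tag{2.2}$$

Consequently $\|\nabla W(\phi)\|\le2L\|\phi\|+2Ls^{-1/2}\|J\|_F$. The Poincaré inequality yields $\operatorname{Var}W(\phi)=O(nL^2/s)=o(n^2)$. This proves the first claim with $v_n=\mathbb EW(\phi)$.

Let $\eta=\mathcal D\phi$. Since $\operatorname{div}(J\phi)=\partial_\phi\operatorname{tr}J+\operatorname{tr}(J^2)$, we have
$$\langle\nabla\eta,\phi\rangle=\|\phi\|^2+z^\top J\phi-\partial_\phi\operatorname{tr}J=W(\phi)+\mathcal D(J\phi).$$
The Jacobian of $J\phi$ is $J^2+\partial_\phi J$. By (2.1) and (2.2), $\|\mathcal D(J\phi)\|_{L^2}=O(L\sqrt{n/s})=o(n)$. Thus $\mathbb E|\langle\nabla\eta,\phi\rangle/v_n-1|\to0$.

Finally, let $\chi(x)=\mathbb Ee^{ix\eta/\sqrt{v_n}}$. Integration by parts gives
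$$\chi'(x)=-x\,\mathbb E\big[e^{ix\eta/\sqrt{v_n}}\langle\nabla\eta,\phi\rangle\big]/v_n .$$
Hence $\chi'(x)+x\chi(x)\to0$ locally uniformly, and $\chi(x)\to e^{-x^2/2}$. ∎

### 2.2 Fields with few affine pieces

The next result verifies condition (b) for fields that are close to piecewise affine. No regularity of the partition into pieces is required.

**Theorem 2.2.** *Let $\|f\|_{1,2}<\infty$, and let $A=A(z)$ take at most $N$ values. To each value $a$ attach a vector $c_a$ and matrices $\Pi_a,B_a$ of operator norm at most one. Suppose that*
$$\|\Pi_Af-B_Az-c_A\|_{L^2}\le1.$$
*Then for every integer $m\ge1$ and every $0<s\le2^{-m}$,*
$$\|J_f-P_sJ_f\|_{L^2}^2\le2\big(\|J_f\|_{L^2}^2-\|B_A\|_{L^2}^2\big)+8\sqrt{\frac{n\log N}{m}}+4\sqrt{2^mn}.$$

The proof spreads the entropy of $A$ over a sequence of Gaussian observations, an idea taken from stochastic localization [Eld, EM]. At a scale where little is learned about $A$, the Poincaré inequality for $f$ is nearly an equality.

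*Proof.* Let $Y_j=2^{j/2}z+\zeta_j$ for $j\ge0$, with independent standard normal vectors $\zeta_j$. Let $\mathcal F_j=\sigma(Y_0,\dots,Y_{j-1})$. Given $\mathcal F_j$, the vector $z$ is normal with covariance $2^{-j}I_n$, and $Y_j$ is normal with covariance $2I_n$. By the chain rule for mutual information, some $j\in\{1,\dots,m\}$ satisfies
$$I(A;Y_j\mid\mathcal F_j)\le(\log N)/m.$$

Fix this $j$ and put $Q=2^j\operatorname{Cov}(z\mid\mathcal F_j,A)$, so that $\operatorname{Cov}(Y_j\mid\mathcal F_j,A)=I_n+Q$. The normal law maximizes entropy for a given covariance. Therefore
$$I(A;Y_j\mid\mathcal F_j)\ge\tfrac12\mathbb E\sum_i(\lambda_i-1-\log\lambda_i),$$
where the $\lambda_i$ are the eigenvalues of $(I_n+Q)/2$. For $\lambda\le1$ we have $\lambda-1-\log\lambda\ge(1-\lambda)^2/2$. Thus $\mathbb E\|(I_n-Q)_+\|_F^2\le16(\log N)/m$, and
$$x^2:=\mathbb E\operatorname{tr}(B_AQB_A^\top)\ge\|B_A\|_{L^2}^2-4\sqrt{n(\log N)/m}.$$
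Also $x^2\le\mathbb E\operatorname{tr}Q\le n$.

Let $\mathcal V=2^j\|f-\mathbb E[f\mid\mathcal F_j]\|_{L^2}^2$. Conditioning further on $A$ and multiplying by $\Pi_A$ can only decrease this quantity. Hence $\sqrt{\mathcal V}\ge x-2^{j/2}$, which gives
$$\mathcal V\ge\|B_A\|_{L^2}^2-4\sqrt{n(\log N)/m}-2\sqrt{2^mn}. \tag{2.3}$$

With $\varrho=1-2^{-j}$, we have $\|\mathbb E[f\mid\mathcal F_j]\|_{L^2}^2=\sum_k\varrho^k\|f_k\|_{L^2}^2$. Therefore
$$\|J_f\|_{L^2}^2-\mathcal V=\sum_{k\ge1}\|f_k\|_{L^2}^2\sum_{i<k}(1-\varrho^i)\ge\frac12\sum_{k\ge1}k(1-\varrho^{k-1})\|f_k\|_{L^2}^2,$$
where the inequality pairs the indices $i$ and $k-1-i$. Since $e^{-s}\ge\varrho$, the last sum is at least
$$\sum_{k\ge1}k(1-e^{-s(k-1)})^2\|f_k\|_{L^2}^2=\|J_f-P_sJ_f\|_{L^2}^2.$$
Combining this with (2.3) completes the proof. ∎

## 3 De-biasing in every direction

### 3.1 Assumption

Fix $u_0\in\mathbb R^p$ with $\langle a_0,u_0\rangle=1$. Set $z_0=Xu_0$ and $Q_0=I_p-u_0a_0^\top$, so that $X=XQ_0+z_0a_0^\top$.

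**Assumption 3.1.**

(i) The vector $z_0$ is $N(0,I_n)$ and independent of $(XQ_0,\varepsilon)$.

(ii) Given $XQ_0$, the noise $\varepsilon$ has a Lebesgue density.

(iii) The penalty $g:\mathbb R^p\to(-\infty,\infty]$ is closed, proper and convex. For almost every $X$, the minimum in (1.2) is attained for all responses, and $\hat\beta$ is a measurable choice of minimizer.

(iv) For some constant $\kappa\in(0,1)$, $\mathbb P(\widehat{\mathrm{df}}\le(1-\kappa)n)\to1$.

When $a_0$ is a multiple of a coordinate vector, (i) asks that this column of $X$ follow a known Gaussian linear model given the other columns. The law of those columns is unrestricted. The noise need not be Gaussian or centered, and it may depend on them.

Setting (G) implies Assumption 3.1 with $u_0=\Sigma^{-1}a_0$. Indeed, Lemma 5.4 of [BZ] and its proof give a constant $\kappa=\kappa(\gamma,\mu)>0$ and an event of probability at least $1-e^{-n/2}$ that depends only on $XQ_0$. On this event,
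$$\nu\ge\kappa n\quad\text{at every response for which $V$ exists.} \tag{3.1}$$

### 3.2 Asymptotic normality of the de-biased estimate

Call $\mathcal C\subset\mathbb R^p$ a *piece* of $g$ if $\mathcal C$ is relatively open in an affine subspace and $g$ agrees on $\mathcal C$ with a polynomial of degree at most two. A single point of the domain of $g$ is a piece.

**Theorem 3.1.** *Let Assumption 3.1 hold. Then*
$$\sup_x|\mathbb P(Z_n\le x)-\Phi(x)|\to0$$
*in each of the following cases.*

(a) *There is a nonrandom family of $N$ pieces of $g$, with $\log N=o(n\log n)$, whose union contains $\hat\beta$ with probability tending to one.*

(b) *Condition (1.4) holds.*

*Moreover, (1.4) is equivalent to $\langle z_0,r\rangle=o_{\mathbb P}(\sqrt n\|r\|)$, and it implies $\hat v/\|r\|^2\to^{\mathbb P}1$.*

Case (a) places no condition on the size of the error in direction $a_0$, so it includes the variance spike. Case (b) extends the normality of $Z_n$ in [BZ] from (G) to Assumption 3.1.

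### 3.3 Failure of normality under a variance spike

The exponent in case (a) cannot be improved, and normality in every direction is false for general convex penalties.

**Theorem 3.2.** *Let $p=\lfloor n/2\rfloor$, $\Sigma=I_p$, $\sigma=1$ and $\beta=a_0=e_1$ in setting (G). There are convex penalties $g:\mathbb R^p\to\mathbb R$ with the following properties.*

(a) *With probability tending to one, $\hat\beta$ lies in a nonrandom family of $e^{O(n\log n)}$ pieces.*

(b) *The sequence $Z_n$ is tight, and each of its subsequential limits in law has a strictly negative mean.*

### 3.4 Arbitrary convex penalties

Normality can be restored by perturbing the response. Such perturbations are a classical device for estimating degrees of freedom [Ye, RBU]. Here we average the whole estimating equation, because each perturbed data set again follows (1.1) with the same $\beta$.

Let $\zeta_1,\dots,\zeta_B$ be iid $N(0,I_n)$, independent of the data, and let $\delta>0$. Compute $r_b,V_b,\nu_b,\hat\theta_b$ as above from $(X,y+\delta\zeta_b)$. Define
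$$\bar\nu=\frac1B\sum_b\nu_b,\qquad
\bar\theta=\frac{\sum_b\nu_b\hat\theta_b}{\sum_b\nu_b},\qquad
\bar v=\Big\|\frac1B\sum_br_b\Big\|^2+\Big\|\frac1B\sum_b\frac{\langle z_0,r_b\rangle}{\nu_b}V_b\Big\|_F^2,$$
and put $\bar Z_n=\bar\nu(\bar\theta-\theta)/\bar v^{1/2}$.

With $\hat\tau=\|r\|/\sqrt n$ computed from the unperturbed data, the perturbation level should satisfy
$$\delta/\hat\tau\to^{\mathbb P}0,\qquad n^{1/4}\delta/\hat\tau\to^{\mathbb P}\infty. \tag{3.2}$$
A data-driven choice is
$$\delta=n^{-1/8}\exp\big\{\ell\big(\lfloor\ell^{-1}\log\hat\tau+U\rfloor-U\big)\big\},\qquad\ell=\sqrt{\log n}, \tag{3.3}$$
where $U$ is uniform on $[0,1]$ and independent of everything else.

**Theorem 3.3.** *Let Assumption 3.1 hold. Suppose that $B\to\infty$, $\log B=o(n)$ and $\mathbb P(\min_b\nu_b\ge\kappa n)\to1$. Let $\delta$ be nonrandom and satisfy (3.2), or let it be given by (3.3). Then*
$$\sup_x|\mathbb P(\bar Z_n\le x)-\Phi(x)|\to0.$$

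The theorems apply to arbitrary sequences of directions, so (3.1) yields the following uniform statement.

**Corollary 3.4.** *In setting (G), take $\delta$ as in (3.3), with $B\to\infty$ and $\log B=o(n)$. For every convex penalty allowed by (G),*
$$\sup_{a_0:\ \|\Sigma^{-1/2}a_0\|=1}\ \sup_x|\mathbb P(\bar Z_n\le x)-\Phi(x)|\to0.$$
*If $g$ satisfies condition (a) of Theorem 3.1, the same holds for $Z_n$.*

### 3.5 Confidence intervals

Let $q_\alpha=\Phi^{-1}(1-\alpha/2)$. Under Theorems 3.1 and 3.3 respectively, the intervals
$$\hat\theta\pm q_\alpha\hat v^{1/2}/\nu\qquad\text{and}\qquad\bar\theta\pm q_\alpha\bar v^{1/2}/\bar\nu$$
have coverage tending to $1-\alpha$. The proofs show that both have length of order $\|r\|/n$. The first is the widened interval that [BZ] proposed for directions with a variance spike.

## 4 Examples

### 4.1 Lasso and elastic net

For these penalties each signed support is a piece. Suppose that $\|\hat\beta\|_0\le k$ with probability tending to one, where $1\le k\le\min\{p,(1-\kappa)n\}$.

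On the set of responses with a given support, the fit stays in the span of the selected columns. Hence $\widehat{\mathrm{df}}\le\|\hat\beta\|_0$ almost surely, and Assumption 3.1(iv) holds. There are at most $(2ep/k)^k$ signed supports of size at most $k$. Theorem 3.1(a) therefore applies as soon as
$$k\log(ep/k)=o(n\log n),$$
and in particular whenever $p\le n^{1+o(1)}$.

For the Lasso with $p>n$, Theorem 3.10 of [BZ] requires (among other things) bounded $p/n$, a support of size below $n/2$, and a negligible error in direction $a_0$. The third condition is now removed and the first two are relaxed.

The remaining condition on the support is natural. For Gaussian designs with bounded spectrum in the proportional regime, it is equivalent to stochastic boundedness of the Lasso error [Bel].

### 4.2 Other piecewise quadratic penalties

Let $g$ be the sum of a convex quadratic, a term $\lambda\|Db\|_1$ and the indicator of a polyhedron. Let $m$ be the number of rows of $D$ plus the number of inequalities defining the polyhedron. The domain of $g$ is a union of at most $3^m$ pieces, so condition (a) of Theorem 3.1 holds if $m=o(n\log n)$.

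This covers the fused Lasso, trend filtering, and nonnegative or monotone least squares when $p=O(n)$.

### 4.3 Group Lasso and general penalties

Theorem 3.3 applies to the group Lasso, SLOPE and the nuclear norm. For the unperturbed estimate with these penalties, Theorem 3.1(b) gives most directions.

To see this, let the rows of $X$ be iid $N(0,\Sigma)$ and $p\to\infty$. Write $z_0=Gv$ with $G=X\Sigma^{-1/2}$ and $\|v\|=1$. The average over $v$ of $\mathbb E[\langle z_0,r\rangle^2/(n\|r\|^2)]$ is at most
$$\mathbb E\|G\|_{op}^2/(np)=O(1/n+1/p).$$
By Markov's inequality, (1.4) holds outside a set of directions of vanishing relative volume.

We do not know whether the unperturbed pivot is normal under a variance spike for these three penalties.

## 5 Proofs of the results in Section 3

### 5.1 The reduced problem and its derivatives

Fix $XQ_0$. For $(z,e)\in\mathbb R^{2n}$, consider the design $XQ_0+za_0^\top$ and the noise $e$. Put
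$$t=\langle a_0,\hat\beta-\beta\rangle,\qquad u=XQ_0(\hat\beta-\beta),\qquad\xi=z^\top r+t\nu .$$
Then $r=e-tz-u$, $V=\partial r/\partial e$ and $\xi=\nu(\hat\theta-\theta)$. The pair $(t,u)$ minimizes
$$\tfrac12\|e-tz-u\|^2+\Gamma(t,u), \tag{5.1}$$
where $\Gamma$ is the closure of the convex function
$$(t,u)\mapsto\inf\{ng(\beta+h):\langle a_0,h\rangle=t,\ XQ_0h=u\}.$$
The function $\Gamma$ is proper because the minimum is finite, and it does not depend on $(z,e)$.

Optimality means $(z^\top r,r)\in\partial\Gamma(t,u)$. For two data points, monotonicity of $\partial\Gamma$ gives
$$(z^\top r-z'^\top r')(t-t')+(r-r')^\top(u-u')\ge0.$$
Substituting $u=e-tz-r$ yields
$$\|r-r'\|^2\le(r-r')^\top(e-e')+(tr'-t'r)^\top(z-z'). \tag{5.2}$$
This is a special case of [BZ, Lemma 5.1].

For $T\in\{2^k:k\in\mathbb Z\}$, the *truncated problem* adds the constraint $|t|\le T$ to $\Gamma$. If feasible, it has a minimizer at every $(z,e)$ and again satisfies (5.2). We choose this minimizer equal to the original one whenever the latter has $|t|\le T$.

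We repeatedly use the fact that two maps which agree on a measurable set have the same derivative at almost every point of the set where both are differentiable. In particular, the two problems have the same $V$ almost everywhere on $\{|t|\le T\}$.

Dividing $(t,u,e)$ by $T$ reduces the truncated problem to $T=1$. In that case, (5.2) and $\|r\|+\|r'\|\le\|r-r'\|+2\|r'\|$ imply
$$\|r\|\le2\|r'\|+\|e-e'\|+2\|z-z'\|. \tag{5.3}$$

The next lemma extends the gradient formula of [BZ, Lemma 3.1]. Its bound (5.5) replaces the use of strong convexity there.

**Lemma 5.1.** *Consider the truncated problem with $T=1$. The residual is weakly differentiable in $(z,e)$. At almost every point it is differentiable, with $0\preceq V\preceq I_n$ and*
$$\partial r/\partial z=-tV-wr^\top. \tag{5.4}$$
*Where $r\ne0$, the function $t$ is also differentiable, and $\nabla_zt=\alpha r-tw$ for a scalar $\alpha\ge\|w\|^2$. Where $r=0$, we have $V=0$ and take $w=0$, $\alpha=0$.*

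*For almost every $e$, with $z\sim N(0,I_n)$, we have $\mathcal Dr=\xi+w^\top r$ and*
$$\mathbb E\big[\|w\|^2\|r\|^2\big]\le4(\|r\|_{L^2}+\sqrt n)+24. \tag{5.5}$$

*Proof.* Let $M(z,e)$ be the minimum value of (5.1). For $|t|\le1$, the Hessian of (5.1) in $(z,e)$ is at most $2I_{2n}$. Thus $M-\|z\|^2-\|e\|^2$ is concave, and $(-tr,r)-2(z,e)$ is one of its supergradients.

We apply Alexandrov's theorem ([NiP, Theorem D.2.1], [EG, Chapter 6]). It states that any selection of supergradients of a finite concave function is differentiable almost everywhere, with a symmetric derivative. This derivative is the density of the absolutely continuous part of the distributional Hessian, which is a negative semidefinite matrix-valued measure.

*Pointwise formulas.* The map $(-tr,r)$ is therefore differentiable almost everywhere with symmetric Jacobian. This Jacobian vanishes almost everywhere on $\{r=0\}$. Where $r\ne0$, the function $t=\langle tr,r\rangle/\|r\|^2$ is differentiable, and we set $w=\nabla_et$.

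Inequality (5.2) with $z=z'$ gives $V^2\preceq V$, hence $0\preceq V\preceq I_n$. Symmetry of the off-diagonal blocks gives (5.4). The block $\partial(-tr)/\partial z$ equals $t^2V+twr^\top-r(\nabla_zt)^\top$. Its symmetry forces $\nabla_zt+tw=\alpha r$ for a scalar $\alpha$, so its trace is
$$t^2\nu+2tw^\top r-\alpha\|r\|^2. \tag{5.6}$$

Now apply (5.2) with $(z',e')=(z+\epsilon r,e+\epsilon tr)$. Its right side is $\epsilon(t'-t)\|r\|^2$. The derivative formulas give $r'-r=-\epsilon\|r\|^2w+o(\epsilon)$ and $t'-t=\epsilon\alpha\|r\|^2+o(\epsilon)$. Hence $\|w\|^2\le\alpha$.

*Weak differentiability.* The singular part of the Hessian of $M$ is negative semidefinite. Its $(e,e)$ block vanishes because $r$ is Lipschitz in $e$. Its $(z,e)$ block must then vanish too. So $r$ is weakly differentiable, and by Fubini's theorem so is $r(\cdot,e)$ for almost every $e$.

*The bound.* Fix such an $e$. The distributional Laplacian of $M(\cdot,e)$ is at most its absolutely continuous part (5.6). Integrate against the Gaussian density, which is legitimate because $r$ grows at most linearly by (5.3). We obtain
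$$-\mathbb E[t\,z^\top r]\le\mathbb E\big[t^2\nu+2tw^\top r-\alpha\|r\|^2\big].$$
Put $\Omega=\mathbb E[\alpha\|r\|^2]$. Since $2|w^\top r|\le\alpha\|r\|^2/2+2$, this gives
$$\Omega\le2\,\mathbb E[t\xi]+4<\infty.$$
Thus $\|r\|_{1,2}<\infty$, and $\mathcal Dr=\xi+w^\top r$ by (5.4). By (2.1), $\|\xi\|_{L^2}\le\|r\|_{L^2}+\sqrt n+2\sqrt\Omega$. Substituting and using $4\sqrt\Omega\le\Omega/2+8$ proves (5.5). ∎

### 5.2 The scale of the residual

The two lemmas in this subsection concern the original problem, with $e$ fixed and $z\sim N(0,I_n)$. Let $K=5/\kappa$.

**Lemma 5.2.** *For almost every $e$,*
$$\mathbb P\big(\nu\ge\kappa n,\ |t|\sqrt n>K\|r\|\big)\le3e^{-\kappa n/4},$$
*and $r\ne0$ almost surely on $\{\nu\ge\kappa n\}$.*

*Proof.* By letting $T\to\infty$ and rescaling, it suffices to treat the truncated problem with $T=1$. The second claim then follows from Lemma 5.1.

Let $S$ be the set of $z$ at which the formulas of Lemma 5.1 hold and
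$$t>0,\qquad\|z\|\le2\sqrt n,\qquad\nu\ge\kappa n,\qquad t\sqrt n>K\|r\|>0.$$
On $S$ put $q=-r/t$. Dividing (5.2) by $tt'>0$ gives $(q-q')^\top(z-z')\ge0$. Hence $z\mapsto z+q$ is injective on $S$. By Lemma 5.1,
$$J_q=V+(wr^\top-rw^\top)/t+\alpha rr^\top/t^2,$$
whose symmetric part is at least $V$.

The Ostrowski–Taussky inequality states that a real matrix with positive definite symmetric part has determinant at least that of its symmetric part [HJ, Section 7.8]. Since $1+x\ge2^x$ on $[0,1]$,
$$\det(I_n+J_q)\ge\det(I_n+V)\ge2^{\kappa n}.$$
On $S$ we have $\|q\|\le\kappa\sqrt n/5$. The Gaussian density $\varphi$ thus satisfies $\varphi(z+q)\ge e^{-0.42\kappa n}\varphi(z)$.

The change of variables formula holds for injective maps that are differentiable at every point of a measurable set [Fre, 263D]. It gives
$$1\ge\int_S\varphi(z+q)\det(I_n+J_q)\,dz\ge e^{(\log2-0.42)\kappa n}\,\mathbb P(S)\ge e^{\kappa n/4}\,\mathbb P(S).$$
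The same argument applies to $t<0$. Finally, $\mathbb P(\|z\|>2\sqrt n)\le e^{-n/2}$. ∎

**Lemma 5.3.** *Suppose that $\mathcal G=\{z:r\ne0,\ |t|\sqrt n\le K\|r\|\}$ has probability at least $1/2$. Let $\rho$ be the smallest median of $\|r\|/\sqrt n$ given $\mathcal G$. Then*
$$\mathbb P\big(\mathcal G,\ \|r\|/\sqrt n\notin[\rho/2,2\rho]\big)\le8e^{-n/(64K^2)}.$$

*Proof.* For $z,z'\in\mathcal G$, inequality (5.2) gives
$$\|r-r'\|^2\le2K\|r\|\|r'\|\,\|z-z'\|/\sqrt n.$$
If $\|z-z'\|\le\sqrt n/(4K)$, the ratio $x=\|r'\|/\|r\|$ satisfies $(x-1)^2\le x/2$, so $x\in[1/2,2]$.

Two sets at distance at least $d$ have Gaussian measures whose product is at most $e^{-d^2/4}$ [Led]. Apply this to $\mathcal G\cap\{\|r\|\le\rho\sqrt n\}$, which has probability at least $1/4$, and $\mathcal G\cap\{\|r\|>2\rho\sqrt n\}$. The lower tail is handled in the same way. ∎

### 5.3 Reduction to noise stability

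This step is common to Theorems 3.1 and 3.3. For Theorem 3.1, take $\delta=0$ and $B=1$. The index $0$ refers to the unperturbed fit.

*Conditioning.* We condition on $(XQ_0,\varepsilon)$. If a sequence of events has probability tending to one, Markov's inequality shows that its conditional probability tends to one uniformly outside conditioning sets of vanishing probability.

It therefore suffices to argue along deterministic sequences of values of $(XQ_0,\varepsilon)$ for which the hypotheses hold conditionally. By Assumption 3.1(ii), we may exclude the null sets in the lemmas above, since only countably many levels $T$ occur. Lemmas 5.2 and 5.3 then give a number $\rho>0$ with
$$\mathbb P(\rho/2\le\hat\tau\le2\rho)\to1. \tag{5.7}$$

*The choice (3.3).* Define $\delta'$ by replacing $\hat\tau$ with $\rho$ in (3.3). On the event in (5.7), $\delta=\delta'$ unless $U$ falls in a set of measure at most $(\log2)/\ell$. Also $n^{-1/8}e^{-\ell}\le\delta'/\rho\le n^{-1/8}$. After conditioning on $U$ as well, we may thus treat $\delta$ as nonrandom and satisfying (3.2).

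*Truncation.* With probability tending to one, $\max_b\|\zeta_b\|\le2\sqrt n$, and hence $\max_b\|r_b-r_0\|\le2\delta\sqrt n=o(\rho\sqrt n)$. Lemma 5.2 and a union bound give $\max_b|t_b|\le3K\rho$ with probability tending to one.

Choose $T=2^k\in[3K\rho,6K\rho)$. With probability tending to one, all fits coincide with those of the truncated problem. Rescale so that $T=1$, which leaves the pivots unchanged and gives $1/(6K)<\rho\le1/(3K)$. From now on, all symbols refer to the truncated problem with $e=\varepsilon+\delta\zeta$.

By (5.7), some $z'$ with $\|z'\|\le2\sqrt n$ has $\|r(z',\varepsilon)\|\le\sqrt n$. Then (5.3) and (5.5) give
$$\|r\|\le C(\sqrt n+\|z\|+\|\zeta\|),\qquad\mathbb E\big[\|w\|^2\|r\|^2\mid\zeta\big]\le C(\sqrt n+\|\zeta\|). \tag{5.8}$$
In particular,
$$\|wr^\top\|_{L^2}^2=O(\sqrt n),\qquad\|\partial r/\partial z\|_{L^2}^2=O(n),\qquad\mathbb E\xi^2=O(n). \tag{5.9}$$

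Let $f(z)=\mathbb E_\zeta r$. Then $\|f\|_{1,2}^2=O(n)$ and
$$J_f=-\mathbb E_\zeta[tV]-\mathbb E_\zeta[wr^\top],\qquad\mathcal Df=\mathbb E_\zeta\xi+\mathbb E_\zeta[w^\top r]. \tag{5.10}$$

*Lipschitz approximation.* On the ball $\|z\|\le2\sqrt n$, Jensen's inequality together with (5.2) and (5.8) gives
$$\|f(z)-f(z')\|^2\le C\sqrt n\,\|z-z'\|.$$
On a maximal 1-separated subset of the ball, $f$ is therefore $Cn^{1/4}$-Lipschitz. Let $f_*$ be its Kirszbraun extension from this subset to $\mathbb R^n$.

Every point of the ball is within distance one of the subset, so $\|f-f_*\|\le Cn^{1/4}$ on the ball. The complement has probability at most $e^{-n/2}$, and both maps are bounded by $Cn(1+\|z\|)$. Thus condition (a) of Theorem 2.1 holds with $L=Cn^{1/4}$.

*Studentization.* Given $z$, the averages of $\xi_b$, $r_b$ and $t_bV_b$ over $b$ have means $\mathbb E_\zeta\xi$, $f$ and $\mathbb E_\zeta[tV]$. Their mean square deviations are $O(n/B)$ if $\delta>0$, and zero if $\delta=0$.

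We have $z^\top r_b/\nu_b=-t_b+\xi_b/\nu_b$. On $\{\min_b\nu_b\ge\kappa n\}$,
$$\Big\|\frac1B\sum_b\frac{\xi_b}{\nu_b}V_b\Big\|_F\le\frac1{B\sqrt{\kappa n}}\sum_b|\xi_b|=O_{\mathbb P}(1).$$
The matrix $\mathbb E_\zeta[tV]$ is symmetric, so (5.9) and (5.10) yield
$$\bar\nu(\bar\theta-\theta)=\mathcal Df+o_{\mathbb P}(\sqrt n),\qquad\bar v=W(f)+o_{\mathbb P}(n).$$
Moreover, $\bar v\ge\|B^{-1}\sum_br_b\|^2\ge n\rho^2/9$ with probability tending to one. This forces $\liminf v_n/n>0$ in Theorem 2.1.

Asymptotic normality of the pivot is now reduced to finding $s$ such that
$$s\to0,\qquad s\sqrt n\to\infty,\qquad\|J_f-P_sJ_f\|_{L^2}^2=o(n). \tag{5.11}$$

### 5.4 Proof of Theorem 3.1

Here $f=r$, and we take $s=n^{-1/4}$.

*Case (b).* By (5.9), $t+z^\top r/\nu=\xi/\nu=O_{\mathbb P}(n^{-1/2})$. With probability tending to one, $\kappa n\le\nu\le n$ and $\|r\|\asymp\sqrt n$. This proves the last two assertions of the theorem.

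Under (1.4), $t\to^{\mathbb P}0$, and $\mathbb Et^2\to0$ because $|t|\le1$. Hence $\|J_f\|_{L^2}^2\le2n\,\mathbb Et^2+O(\sqrt n)=o(n)$, which implies (5.11).

*Case (a).* Fix a piece $\mathcal C$, and let $\mathcal L$ be the direction space of its affine hull. Let the columns of $\Theta$ form a basis of $\mathcal L\cap a_0^\perp$. If $\hat\beta\in\mathcal C$, we can write
$$\hat\beta-\beta=h_0+th_1+\Theta x,$$
where $h_0,h_1$ depend only on $\mathcal C$. We take $h_1=0$ if $\mathcal L\subset a_0^\perp$.

Since $\mathcal C$ is relatively open, the objective is locally quadratic in $x$ and stationary there. With $\Psi=XQ_0\Theta$, this reads
$$(\Psi^\top\Psi+\Lambda)x=\Psi^\top(e-tz)+tb'+c'.$$
Here $\Lambda\succeq0$, $b'$ and $c'$ do not depend on $(z,e)$. Because $\ker(\Psi^\top\Psi+\Lambda)\subset\ker\Psi$, it follows that
$$r=V_{\mathcal C}(e-tz)+tb_{\mathcal C}+c_{\mathcal C},\qquad V_{\mathcal C}=I_n-\Psi(\Psi^\top\Psi+\Lambda)^+\Psi^\top. \tag{5.12}$$
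The vectors $b_{\mathcal C},c_{\mathcal C}$ do not depend on $(z,e)$, and $0\preceq V_{\mathcal C}\preceq I_n$.

Let $\mathcal E$ be the event that the original and truncated solutions agree, that $r\neq0$, and that $\hat\beta$ lies in one of the $N$ pieces. Then $\mathbb P(\mathcal E)\to1$. On $\mathcal E$, let $\mathcal C$ be the first such piece and $\bar t=\lfloor nt\rfloor/n$. Set $A=(\mathcal C,\bar t)$, let $\Pi_A$ be the orthogonal projection onto $b_{\mathcal C}^\perp$, and put
$$B_A=-\bar t\,\Pi_AV_{\mathcal C},\qquad c_A=\Pi_A(V_{\mathcal C}e+c_{\mathcal C}).$$
Outside $\mathcal E$, give $A$ one further value, with $\Pi_A$, $B_A$ and $c_A$ all zero. Then $A$ takes at most $(2n+1)N+1$ values, and (5.12) gives
$$\|\Pi_Af-B_Az-c_A\|\le\|z\|/n.$$

Differentiating (5.12) in $z$ shows that, almost everywhere on $\mathcal E$,
$$J_f=-tV_{\mathcal C}+(b_{\mathcal C}-V_{\mathcal C}z)(\nabla_zt)^\top.$$
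Comparison with (5.4) shows that $t(V-V_{\mathcal C})$ has rank at most two. Its operator norm is at most one, so its Frobenius norm is at most $\sqrt2$. Therefore $\|J_f-B_A\|_F\le\|w\|\|r\|+\sqrt2+2$ on $\mathcal E$.

Outside $\mathcal E$, we have $\|J_f-B_A\|_F\le\sqrt n+\|w\|\|r\|$. By (5.9), $\|J_f-B_A\|_{L^2}=o(\sqrt n)$, and so $\|J_f\|_{L^2}^2-\|B_A\|_{L^2}^2=o(n)$.

Theorem 2.2 with $m=\lfloor\frac14\log_2n\rfloor$ now gives
$$\|J_f-P_sJ_f\|_{L^2}^2\le o(n)+C\sqrt{\frac{n\log(3nN+1)}{\log n}}+4n^{5/8}=o(n).$$
This is (5.11). ∎

### 5.5 Proof of Theorem 3.3

In the units of Section 5.3, $\delta\to0$ and $n^{1/4}\delta\to\infty$. We first show that $t$ concentrates.

Let $\nu_*=\mathbb E\nu$. Formula (2.1), applied in the variable $\zeta$, gives $\mathbb E[\zeta^\top r]=\delta\nu_*$ and $\mathbb E(\zeta^\top r-\delta\nu)^2=O(n)$. The gradients of $\zeta^\top r$ in $\zeta$ and in $z$ are
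$$r+\delta V\zeta\qquad\text{and}\qquad-tV\zeta-(w^\top\zeta)r.$$
By (5.8) and the Poincaré inequality, $\operatorname{Var}(\zeta^\top r)=O(n^{3/2})$. Hence
$$\nu=\nu_*+O_{\mathbb P}(n^{3/4}/\delta)=\nu_*+o_{\mathbb P}(n).$$
In particular, $\nu_*\ge\kappa n/2$ for large $n$.

The Poincaré inequality in $\zeta$ gives $\|r-f\|_{L^2}\le\delta\sqrt n$, so $z^\top r=z^\top f_*+o_{\mathbb P}(n)$. The same inequality in $z$ gives $\operatorname{Var}(z^\top f_*)=O(n^{3/2})$. Since $t\nu=\xi-z^\top r$, we conclude that
$$t=t_*+o_{\mathbb P}(1),\qquad t_*=-\mathbb E[z^\top f_*]/\nu_*=O(1).$$
As $|t|\le1$, the convergence also holds in $L^2$.

Let $\bar V=\mathbb E_\zeta V$. By (5.9) and (5.10), $\|J_f+t_*\bar V\|_{L^2}=o(\sqrt n)$. Integration by parts gives $\bar V=\delta^{-1}\mathbb E_\zeta[r\zeta^\top]$. Let $P_s$ act on the variable $z$. By Bessel's inequality and $(1-e^{-sk})^2\le sk$,
$$\|\bar V-P_s\bar V\|_{L^2}^2\le\delta^{-2}\|r-P_sr\|_{L^2}^2\le s\delta^{-2}\|\partial r/\partial z\|_{L^2}^2=O(ns/\delta^2).$$
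The choice $s=\delta n^{-1/4}$ satisfies all three requirements in (5.11). ∎

### 5.6 Proof of Theorem 3.2

The penalty will be ridge on one side of a hyperplane and a fine polyhedral approximation of ridge on the other. The two sides give almost the same $\hat\beta$ but different variance estimates. Throughout, $z=z_0$ is the first column of $X$, and Assumption 3.1 holds with $\kappa=1/2$.

*The ridge estimate.* Let $g_0(b)=\|b\|^2/2$, and mark the corresponding quantities with a tilde. Then $\tilde V=(I_n+XX^\top/n)^{-1}$. By the Marchenko–Pastur law,
$$\tilde\nu/n\to^{\mathbb P}m_1,\qquad\|\tilde V\|_F^2/n\to^{\mathbb P}m_2,\qquad0<m_2<m_1.$$
The gradient of $\tilde\nu$ in $X$ is $-2\tilde V^2X/n$, whose Frobenius norm is at most $2$. Hence $\operatorname{Var}\tilde\nu\le4$.

Let $b_*=\mathbb E\tilde\nu/(n+\mathbb E\tilde\nu)$. The optimality condition $z^\top\tilde r=n\tilde\beta_1$ gives
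$$\tilde\xi=(n+\tilde\nu)\tilde\beta_1-\tilde\nu=(n+\tilde\nu)(\tilde\beta_1-b_*)+O_{\mathbb P}(1). \tag{5.13}$$
Theorem 3.1(a) applies with a single piece, and $\tilde v=O_{\mathbb P}(n)$. Thus $\tilde\beta_1-b_*=O_{\mathbb P}(n^{-1/2})$. Both $1-\tilde\beta_1$ and $z^\top\tilde r/\tilde\nu$ then converge in probability to $d=1/(1+m_1)\in(0,1)$.

Let $V_{-1}$ be the analogue of $\tilde V$ without the first column. It is independent of $(z,\varepsilon)$, and $\tilde r=V_{-1}(\varepsilon+(1-\tilde\beta_1)z)$. Hence $\|\tilde r\|^2/n\to^{\mathbb P}m_2(1+d^2)$. Define
$$v_-=m_2(1+d^2)+m_2d^2,\qquad v_+=m_2(1+d^2)+m_1d^2>v_-.$$
Then $\tilde v/n\to^{\mathbb P}v_-$ and $\tilde\xi/\sqrt n\to^dN(0,v_-)$.

*The penalty.* Let $\pi$ be the piecewise linear interpolant of $x^2/2$ on the grid $n^{-2}\mathbb Z$, so that $0\le\pi(x)-x^2/2\le n^{-4}/8$. Put
$$g_1(b)=\sum_{j=1}^p\pi(b_j)+n^{-2}(b_1-b_*),\qquad g=\max\{g_0,g_1\}.$$
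The function $g$ is convex. It equals $g_1$ on $\{b_1>b_*\}$ and $g_0$ on $\{b_1<b_*-1/n\}$.

Comparing objectives with their values at $\beta$ gives $\|r\|^2+n\|\hat\beta\|^2\le\|\varepsilon\|^2+2n$. The same bound holds for the ridge estimate. Since $g\ge g_0$ and the ridge objective is quadratic,
$$\tfrac12\|\hat\beta-\tilde\beta\|^2+\tfrac1{2n}\|r-\tilde r\|^2\le g(\tilde\beta)-g_0(\tilde\beta)\le n^{-2}|\tilde\beta_1-b_*|+n^{-3}=O_{\mathbb P}(n^{-5/2}). \tag{5.14}$$

Let $E_-=\{\tilde\beta_1<b_*-1/n\}$ and $E_+=\{\hat\beta_1>b_*\}$. By (5.13) and (5.14), these events differ from $\{\tilde\xi<0\}$ and $\{\tilde\xi>0\}$ by sets of vanishing probability.

On the open event $E_-$ we have $\hat\beta=\tilde\beta$, so $V=\tilde V$ and $\xi=\tilde\xi$.

On $E_+$, the estimate lies in a relatively open face of the grid $n^{-2}\mathbb Z^p$, and $g$ is affine on that face near $\hat\beta$. For such responses, $r$ is a constant plus the projection of $y$ onto the orthogonal complement of the columns that are free on that face. So $V$ is almost surely an orthogonal projection on $E_+$, and $\|V\|_F^2=\nu$.

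With probability tending to one, $\|\hat\beta\|\le3$. The faces meeting this ball, intersected with $\{b_1>b_*\}$, together with the half-space $\{b_1<b_*-1/n\}$, form at most $1+(Cn^2)^p$ pieces. This proves (a).

*The limit of the pivot.* Formula (2.1) in the variable $\varepsilon$ gives $\nu=\varepsilon^\top r+O_{\mathbb P}(\sqrt n)$, and likewise for $\tilde\nu$. By (5.14), $\nu/n\to^{\mathbb P}m_1$. Consequently,
$$\hat v/n=v_-\mathbf 1_{E_-}+v_+\mathbf 1_{E_-^c}+o_{\mathbb P}(1).$$

Since $t\to^{\mathbb P}-d$, the problem truncated at $T=1$ agrees with the original one with probability tending to one. Its residual also has squared norm at most $\|\varepsilon\|^2+2n$. Let $\xi^\circ$ be its value of $\xi$. By Lemma 5.1 and (2.1),
$$\mathbb E(\xi^\circ)^2=O(n),\qquad\mathbb E\xi^\circ=O(n^{1/4}).$$
Therefore $Z_n=Y_n+o_{\mathbb P}(1)$, where
$$Y_n=v_+^{-1/2}\frac{\xi^\circ}{\sqrt n}+\big(v_-^{-1/2}-v_+^{-1/2}\big)\frac{\xi^\circ\mathbf 1_{E_-}}{\sqrt n}$$
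is bounded in $L^2$.

The first term has mean $o(1)$. In the second, $\xi^\circ\mathbf 1_{E_-}/\sqrt n$ converges in law to $\sqrt{v_-}\min\{N(0,1),0\}$. By uniform integrability,
$$\mathbb EY_n\to-\frac{1-\sqrt{v_-/v_+}}{\sqrt{2\pi}}<0,$$
and every subsequential limit of $Z_n$ has this mean. This proves (b). ∎

## References

- **[Bel]** P. C. Bellec. The Lasso error is bounded iff its active set size is bounded away from $n$ in the proportional regime. arXiv:2501.02601, 2025.
- **[BSZ]** P. C. Bellec, Y. Shen and C.-H. Zhang. Asymptotic normality of robust M-estimators with convex penalty. *Electron. J. Stat.* 16, 2022.
- **[BZ]** P. C. Bellec and C.-H. Zhang. De-biasing convex regularized estimators and interval estimation in linear models. *Ann. Statist.* 51, 2023. Numbering follows arXiv:1912.11943.
- **[BZ1]** P. C. Bellec and C.-H. Zhang. Second-order Stein: SURE for SURE and other applications in high-dimensional inference. *Ann. Statist.* 49, 2021.
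- **[BZ2]** P. C. Bellec and C.-H. Zhang. De-biasing the Lasso with degrees-of-freedom adjustment. *Bernoulli* 28, 2022.
- **[CFJL]** E. Candès, Y. Fan, L. Janson and J. Lv. Panning for gold: model-X knockoffs for high dimensional controlled variable selection. *J. R. Stat. Soc. B* 80, 2018.
- **[Cha]** S. Chatterjee. Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields* 143, 2009.
- **[CMW]** M. Celentano, A. Montanari and Y. Wei. The Lasso with general Gaussian designs with applications to hypothesis testing. *Ann. Statist.* 51, 2023.
- **[EG]** L. C. Evans and R. F. Gariepy. *Measure Theory and Fine Properties of Functions.* CRC Press, 1992.
- **[Eld]** R. Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. *Probab. Theory Related Fields* 176, 2020.
- **[EM]** A. El Alaoui and A. Montanari. An information-theoretic view of stochastic localization. *IEEE Trans. Inform. Theory* 68, 2022.
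- **[Fre]** D. H. Fremlin. *Measure Theory*, Volume 2. Torres Fremlin, 2001.
- **[GBRD]** S. van de Geer, P. Bühlmann, Y. Ritov and R. Dezeure. On asymptotically optimal confidence regions and tests for high-dimensional models. *Ann. Statist.* 42, 2014.
- **[HJ]** R. A. Horn and C. R. Johnson. *Matrix Analysis*, 2nd ed. Cambridge University Press, 2013.
- **[HS]** Q. Han and Y. Shen. Universality of regularized regression estimators in high dimensions. *Ann. Statist.* 51, 2023.
- **[JM1]** A. Javanmard and A. Montanari. Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.* 15, 2014.
- **[JM2]** A. Javanmard and A. Montanari. Hypothesis testing in high-dimensional regression under the Gaussian random design model: asymptotic theory. *IEEE Trans. Inform. Theory* 60, 2014.
- **[Led]** M. Ledoux. *The Concentration of Measure Phenomenon.* American Mathematical Society, 2001.
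- **[Liu]** J. Liu. Stability of a generalized debiased Lasso with applications to resampling-based variable selection. arXiv:2405.03063, 2024.
- **[Lou]** C. Louart. A central limit theorem for regularized M-estimators. arXiv:2608.15034, 2026.
- **[NiP]** C. P. Niculescu and L.-E. Persson. *Convex Functions and Their Applications.* Springer, 2006.
- **[NP]** I. Nourdin and G. Peccati. Stein's method on Wiener chaos. *Probab. Theory Related Fields* 145, 2009.
- **[RBU]** S. Ramani, T. Blu and M. Unser. Monte-Carlo SURE: a black-box optimization of regularization parameters for general denoising algorithms. *IEEE Trans. Image Process.* 17, 2008.
- **[Ste]** C. Stein. Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* 9, 1981.
- **[Ye]** J. Ye. On measuring and correcting the effects of data mining and model selection. *J. Amer. Statist. Assoc.* 93, 1998.
- **[ZZ]** C.-H. Zhang and S. S. Zhang. Confidence intervals for low dimensional parameters in high dimensional linear models. *J. R. Stat. Soc. B* 76, 2014.
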